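\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title[Bounded $H_\infty$-calculus for singular perturbations]
{Bounded $H_\infty$-calculus for Singular Perturbations of Finite Rank and of Trace Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sectorial operator in a Hilbert space is shown to have a bounded $H_\infty$-calculus whenever its resolvent differs from that of an operator with such a calculus by an operator of finite rank or, more generally, by a family which satisfies a scale invariant bound in the trace norm. The domains may be different, and the trace class cannot be enlarged. In $L_p$-spaces, a finite rank perturbation inherits the calculus if and only if it is $\mathcal R$-sectorial. Consequences are drawn for similarity to contractions and for Kato's square root problem.
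\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article deals with the stability of the bounded $H_\infty$-calculus under perturbations which change the domain of the operator. It continues work of Arendt, Batty \cite{AB} and Kalton \cite{Ka}, where the domain is kept fixed. Along the way we obtain a criterion for the unconditionality of Schauder decompositions of a Hilbert space.

A closed operator $A$ in a complex Banach space is sectorial, if $t(t+A)^{-1}$ exists and is uniformly bounded for $t>0$. It has a bounded $H_\infty$-calculus, if moreover $\|f(A)\|\le C\sup|f|$ for the holomorphic functions $f$ on some sector around the spectrum; see Section~\ref{sec:sectorial} for details. The second property does not follow from the first, not even in Hilbert space \cite{MY}, and usually it is much harder to check.

Given two sectorial operators, we call $B$ a \emph{finite rank perturbation} of $A$, if $(1+B)^{-1}-(1+A)^{-1}$ has finite rank. Equivalently, $A$ and $B$ agree on a subspace which has finite codimension in both domains. This is the case for
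\begin{itemize}
\item[(1)] two realizations of a system of ordinary differential operators,
\item[(2)] two realizations of a partial differential operator whose boundary operators differ by an operator of finite rank, as in boundary feedback,
\item[(3)] two closed extensions of an elliptic operator on a compact manifold with conical singularities and without boundary.
\end{itemize}

The question we address is whether $B$ inherits a bounded $H_\infty$-calculus from $A$. Theorem~\ref{thm:main} shows that in Hilbert spaces it always does. In fact, it is enough that
\begin{equation}\label{eq:N}
N:=\sup_{t>0}\big\|t(t+B)^{-1}-t(t+A)^{-1}\big\|_1<\infty,
\end{equation}
where $\|\cdot\|_1$ denotes the trace norm. Theorem~\ref{thm:banach} gives a version for finite rank perturbations in arbitrary Banach spaces. In $L_p$ it says that $B$ inherits the calculus precisely when it is $\mathcal R$-sectorial.

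For perturbations that preserve the domain the answer is known. Arendt and Batty \cite{AB} treated $A$-bounded perturbations of rank one. Kalton \cite{Ka} proved that a sectorial operator $B=(1+T)A$ in Hilbert space inherits the calculus, if the singular values of $T$ satisfy $\sum s_k(T)/k<\infty$, and that this condition is sharp; he also has results in Banach spaces. The comparison theorems of Auscher, McIntosh, Nahmod \cite{AMN} and Kalton, Kunstmann, Weis \cite{KKW} allow different domains. They require, however, that suitable fractional powers of $A$ and $B$ have the same domains, and a perturbation of rank one may change all of these. In concrete situations such as (3) the calculus has been derived from the pseudodifferential structure of the resolvent, see Schrohe, Seiler \cite{SS}. To our knowledge, the general question has been open even for self-adjoint $A$ and rank one. Note that the analogous question for similarity to normal operators has a negative answer by Nikolski, Treil \cite{NT}.

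In the proof we attach to each sectorial operator a chain of projections whose unconditionality implies the boundedness of the calculus. The chain becomes orthogonal in a suitable inner product. Taking the logarithm of the corresponding Gram operator makes the problem linear, and an inequality of Hardy type then applies without any smallness assumption.

Section~\ref{sec:optimal} shows that the results are sharp. In contrast to Kalton's theorem, no weaker condition on the singular values can replace summability in \eqref{eq:N}. Our bound for the calculus is exponential in $N$, and this growth does occur. In $L_p$, $p\neq2$, the $\mathcal R$-sectoriality cannot be omitted. In Section~\ref{sec:appl} we deduce, among other things, that a Ritt operator which differs from a contraction by finite rank is similar to a contraction, and that Kato's square root property is stable under finite rank perturbations.

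The appendix contains the representation lemma by which we pass from Hilbert to Banach spaces.

\section{Sectorial operators}\label{sec:sectorial}

\subsection{The functional calculus}
For $0<\theta<\pi$ let
\[
\Sigma_\theta=\{z\neq0\mid |\arg z|<\theta\},\qquad
\Lambda_\theta=\{\lambda\neq0\mid |\arg\lambda|\ge\theta\}.
\]
We write $R_A(\lambda)=(\lambda-A)^{-1}$ and $M_\theta(A)=\sup_{\lambda\in\Lambda_\theta}\|\lambda R_A(\lambda)\|$. By a Neumann series argument, $A$ is sectorial if and only if $M_\theta(A)<\infty$ for some $\theta$. The infimum of these $\theta$ is denoted by $\omega(A)$.

Let $M_\theta(A)<\infty$ and $\theta<\sigma<\pi$. By $H_0(\Sigma_\sigma)$ we denote the holomorphic functions on $\Sigma_\sigma$ with $|f(z)|\le C\min\{|z|^\varepsilon,|z|^{-\varepsilon}\}$ for some $C,\varepsilon>0$, and by $\|f\|_\sigma$ the supremum norm on $\Sigma_\sigma$. For such $f$,
\begin{equation}\label{eq:dunford}
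f(A)=\frac1{2\pi i}\int_{\partial\Sigma_\theta}f(\lambda)R_A(\lambda)\,d\lambda .
\end{equation}
This extends to a unital homomorphism on the algebra
\[
\mathscr E(\Sigma_\sigma)=H_0(\Sigma_\sigma)\oplus\mathbb C\,(1+z)^{-1}\oplus\mathbb C,
\]
which sends $(\lambda-z)^{-1}$ to $R_A(\lambda)$, see \cite[Section 2.3]{Ha}. For $t>0$ we write $f(A/t)$ for the image of $z\mapsto f(z/t)$. Matrices of functions are treated entry by entry.

\begin{definition}
$A$ has a bounded $H_\infty$-calculus on $\Sigma_\sigma$, if there is a constant $C_0$ with
\begin{equation}\label{eq:hinfty}
\|f(A)\|\le C_0\|f\|_\sigma,\qquad f\in H_0(\Sigma_\sigma).
\end{equation}
It has a bounded $H_\infty$-calculus, if this is true for some $\sigma<\pi$.
\end{definition}

If $A$ has dense domain and range, \eqref{eq:hinfty} extends to all bounded holomorphic functions by McIntosh's convergence lemma \cite{Mc}.

\begin{remark}\label{rem:pseudo}
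The construction of $f(A)$ uses nothing but the bound $M_\theta(A)$ and the identity $R_A(\lambda)-R_A(\mu)=(\mu-\lambda)R_A(\lambda)R_A(\mu)$. It therefore applies to every pseudo-resolvent with such a bound, i.e., $A$ may be multivalued. We admit this case in the present section, in Section~\ref{sec:chainA} and in Theorem~\ref{thm:main}. It will be needed for Theorem~\ref{thm:banach}.
\end{remark}

\subsection{Quadratic estimates}
Throughout the paper we fix the functions
\[
\varphi_0(z)=\frac1{1+z},\qquad \varphi_1(z)=\frac{\sqrt z}{1+z},\qquad
\psi(z)=\varphi_0(z)-\varphi_0(2z)=\frac z{(1+z)(1+2z)},
\]
and we set
\[
\kappa(A)=\sup\Big\|\sum_{k\in I}\varepsilon_k\,\psi\big(A/(2^k\tau)\big)\Big\|,
\]
with the supremum taken over all $\tau>0$, all finite $I\subset\mathbb Z$ and all $|\varepsilon_k|\le1$. The next lemma is due to McIntosh \cite{Mc}; for the matrix version see Le Merdy \cite{LM1}. We give the proof, since we have to keep track of the constants.

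\begin{lemma}\label{lem:mc}
Let $A$ be sectorial in a Hilbert space $H$, $M_\theta(A)<\infty$ and $\theta<\sigma<\pi$.
\begin{itemize}
\item[(a)] If \eqref{eq:hinfty} holds, then $\kappa(A)\le c_\sigma C_0$.
\item[(b)] For every $n$ and every $n\times n$-matrix $F$ with entries in $\mathscr E(\Sigma_\sigma)$,
\[
\|F(A)\|_{\mathscr L(H^n)}\le c_{\theta,\sigma}\,(1+M_\theta(A))\,(1+\kappa(A)^2)\sup_{z\in\Sigma_\sigma}\|F(z)\|_{\mathscr L(\mathbb C^n)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds, because $\sum_{k\in\mathbb Z}|\psi(2^{-k}z)|$ is bounded on $\Sigma_\sigma$.

For (b) we average over the signs $\varepsilon_k=\pm1$ and integrate over $1\le\tau\le2$. This gives
\begin{equation}\label{eq:square}
\int_0^\infty\|\psi(A/t)x\|^2\,\frac{dt}t\le\kappa(A)^2\|x\|^2,\qquad
\int_0^\infty\|\psi(A/t)^*x\|^2\,\frac{dt}t\le\kappa(A)^2\|x\|^2 .
\end{equation}
The integral $c=\int_0^\infty\psi(z/t)^3\,dt/t$ is positive and independent of $z\in\Sigma_\sigma$. If the entries of $F$ belong to $H_0(\Sigma_\sigma)$, Fubini's theorem yields
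\[
F(A)=c^{-1}\int_0^\infty\psi(A/t)\,F_t(A)\,\psi(A/t)\,\frac{dt}t,\qquad F_t(z)=F(z)\psi(z/t).
\]
From \eqref{eq:dunford} we see that $\|F_t(A)\|\le c_\theta M_\theta(A)\sup\|F(z)\|$. Hence the estimate follows from \eqref{eq:square} and the Cauchy--Schwarz inequality. In the general case we apply this to $F-F(\infty)-(F(0)-F(\infty))\varphi_0$.
\end{proof}

\subsection{Differences of resolvents}

\begin{lemma}\label{lem:diff}
Let $M_\theta(A),M_\theta(B)\le M$. Then the rank of $K(\lambda)=R_B(\lambda)-R_A(\lambda)$ does not depend on $\lambda\in\Lambda_\theta$. In a Hilbert space, with $N$ as in \eqref{eq:N},
\[
\|\varphi_j(B/t)-\varphi_j(A/t)\|_1\le c_\theta(1+2M)^2N,\qquad t>0,\ j=0,1.
\]
\end{lemma}

\begin{proof}
The resolvent identity gives
\[
K(\lambda)=\big(1+(\mu-\lambda)R_B(\lambda)\big)\,K(\mu)\,\big(1+(\mu-\lambda)R_A(\lambda)\big),
\]
which proves the first statement. If $N<\infty$, it also shows that $K$ is continuous in the trace norm and, with $\mu=-|\lambda|$, that $\|\lambda K(\lambda)\|_1\le(1+2M)^2N$ on $\Lambda_\theta$. Inserting this in \eqref{eq:dunford} we obtain the estimate for $j=1$. For $j=0$ it is the definition of $N$.
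\end{proof}

\section{Chains of projections}\label{sec:chains}

In this section $H$ is a Hilbert space.

\begin{definition}
A \emph{chain} is a finite family $0=E_0,E_1,\dots,E_n=1$ in $\mathscr L(H)$ with $E_jE_k=E_{\min\{j,k\}}$ for all $j,k$. It is \emph{orthogonal}, if all $E_k$ are self-adjoint.
\end{definition}

\subsection{An inequality of Hardy type}
The following lemma bounds an operator by its off-diagonal corners. For corners of rank one, it is essentially Muckenhoupt's criterion for the weighted Hardy inequality \cite{Mu}. For convolutions, it corresponds to the bound of a transfer function by the trace norm of its Hankel operator, see Glover \cite{Gl}. The parametrization by mass used in the proof is that of Christ, Kiselev \cite{CK}.

\begin{lemma}\label{lem:hardy}
Let $(P_k)$ be an orthogonal chain and $\Delta_k=P_k-P_{k-1}$. If $Y=Y^*\in\mathscr L(H)$ and $\Delta_kY\Delta_k=0$ for all $k$, then
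\[
\|Y\|\le\pi\max_k\|YP_k-P_kY\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\|x\|=1$ and $J=\{k\mid\Delta_kx\ne0\}$. Write $x=\sum_{k\in J}\sqrt{m_k}\,e_k$ with $m_k>0$ and unit vectors $e_k\in\Delta_kH$. We divide $[0,1]$, from left to right, into intervals $I_k$, $k\in J$, of length $m_k$ and with midpoints $\xi_k$. Put
\[
S(t)=\sum_{\xi_l<t<\xi_k}h_{kl}\,(Ye_l,e_k),\qquad h_{kl}=\frac{\sqrt{m_km_l}}{\xi_k-\xi_l}.
\]
Since the diagonal terms vanish, $(Yx,x)=2\re\int_0^1S(t)\,dt$.

Fix a $t$ which is not a midpoint and for which the sum is not empty. Let $j$ be the largest index with $\xi_j<t$, and let $a$ be the right endpoint of $I_j$. The sum then runs over $l\le j<k$, and $I_l\subset[0,a]$, $I_k\subset[a,1]$. By Jensen's inequality,
\[
0<h_{kl}\le\frac1{\sqrt{m_km_l}}\int_{I_k}\int_{I_l}\frac{d\eta\,d\xi}{(\xi-a)+(a-\eta)} .
\]
According to Hilbert's inequality, the kernel $(u+v)^{-1}$ defines an operator of norm $\pi$ on $L_2(\mathbb R_+)$. The numbers on the right are its matrix entries with respect to two orthonormal systems. So the matrix $(h_{kl})_{l\le j<k}$ has norm at most $\pi$, and
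\[
|S(t)|\le\pi\|(1-P_j)YP_j\|_1=\frac\pi2\|YP_j-P_jY\|_1 .
\]
As $Y$ is self-adjoint, the assertion follows.
\end{proof}

\subsection{Unconditionality}
We shall use the inequality between the geometric and the logarithmic mean of operators, see Hiai, Kosaki \cite{HK}, in the following form.

\begin{lemma}\label{lem:mean}
For $Y=Y^*$ and $Z$ in $\mathscr L(H)$ we have
\[
\|YZ-ZY\|_1\le\tfrac12\|e^YZe^{-Y}-e^{-Y}Ze^Y\|_1 .
\]
\end{lemma}

\begin{proof}
The function $\rho(s)=\frac\pi4\cosh^{-2}(\pi s/2)$ has integral one, and its Fourier transform is $y/\sinh y$. Consequently,
\[
YZ-ZY=\frac12\int_{\mathbb R}\rho(s)\,e^{isY}\big(e^YZe^{-Y}-e^{-Y}Ze^Y\big)e^{-isY}\,ds .
\]
Indeed, if $Y$ has finite spectrum, this is checked on the blocks between two eigenspaces, and both sides depend continuously on $Y$ in the operator norm. Now take trace norms.
\end{proof}

\begin{theorem}\label{thm:chain}
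Let $(E_k)$ be a chain with $\|E_k-E_k^*\|_1\le L$ for all $k$. Then
\[
\Big\|\sum_{k=1}^n\varepsilon_k(E_k-E_{k-1})\Big\|\le(1+L)e^{\pi L},\qquad|\varepsilon_k|\le1 .
\]
\end{theorem}

\begin{proof}
Let $D_k=E_k-E_{k-1}$ and $G=\sum_kD_k^*D_k$. Since $\sum_kD_k=1$, we have $G\ge1/n$. Thus $Y=\frac12\log G$ is bounded and self-adjoint. From $GD_k=D_k^*D_k=D_k^*G$ we see that
\[
P_k=e^YE_ke^{-Y}
\]
defines an orthogonal chain. With $\Delta_k=P_k-P_{k-1}$ we write $Y=Y_0+Y_1$, where $Y_0=\sum_k\Delta_kY\Delta_k$.

\medskip\noindent\textbf{Step 1:}
We have $E_k=e^{-Y}P_ke^Y$ and $E_k^*=e^YP_ke^{-Y}$. Lemma~\ref{lem:mean} therefore gives $\|YP_k-P_kY\|_1\le L/2$. As $Y_0$ commutes with all $P_k$, Lemma~\ref{lem:hardy} implies that $\|Y_1\|\le\pi L/2$.

\medskip\noindent\textbf{Step 2:}
With respect to $H=D_kH\oplus(D_kH)^\perp$, the projection $D_k$ has the form $\left(\begin{smallmatrix}1&X\\0&0\end{smallmatrix}\right)$, and $2\|X\|_1=\|D_k-D_k^*\|_1\le2L$. Hence $\|D_k\|\le1+L$.

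Let $x\in\Delta_kH$ be a unit vector and $y=e^{-Y}x$. Then $y\in D_kH$, so that $Gy=D_k^*y$. It follows that
\[
\|e^{-Y}x\|^2=\|y\|^2=(Gy,y)=1,\qquad\|e^Yx\|=\|Gy\|\le1+L .
\]
Jensen's inequality for the spectral measure of $Y$ says that $e^{\pm(Yx,x)}\le\|e^{\pm Y}x\|$. We conclude that $0\le Y_0\le\log(1+L)$.

\medskip
Together, the two steps show that $\|e^Y\|\,\|e^{-Y}\|\le(1+L)e^{\pi L}$. It remains to note that $\sum\varepsilon_kD_k=e^{-Y}(\sum\varepsilon_k\Delta_k)e^Y$.
\end{proof}

\begin{remark}
The bound does not depend on $n$. In particular, a Schauder decomposition of a Hilbert space is unconditional, if its partial sum projections satisfy $\sup_k\|E_k-E_k^*\|_1<\infty$.
\end{remark}

\section{The chain of a sectorial operator}\label{sec:chainA}

Fix $\tau>0$ and $m\ge2$. Let $t_0=0$, and let $t_k=2^k\tau$ and $\ell_k=t_k-t_{k-1}$ for $1\le k\le m$. We denote by $e_0,\dots,e_m$ the standard basis of $\mathbb C^{m+1}$ and by $v^\top$ the transpose of $v$, without complex conjugation. For $z\notin(-\infty,0]$ we define, with principal square roots,
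\begin{align*}
v_k(z)&=\sqrt z\,e_0+\sum_{j=1}^k\sqrt{\ell_j}\,e_j,&&0\le k\le m,\\
u_k(z)&=\frac{\sqrt{\ell_k}\,v_{k-1}(z)-(z+t_{k-1})e_k}{\sqrt{z+t_{k-1}}\,\sqrt{z+t_k}},&&1\le k\le m,
\end{align*}
and $u_{m+1}(z)=v_m(z)/\sqrt{z+t_m}$. Let $U(z)$ be the matrix with columns $u_1(z),\dots,u_{m+1}(z)$. For $z>0$ this is the classical Helmert matrix for the masses $z,\ell_1,\dots,\ell_m$.

\begin{lemma}\label{lem:U}
We have $U(z)^{-1}=U(z)^\top$. For every $\sigma<\pi$, the entries of $U$ belong to $\mathscr E(\Sigma_\sigma)$, and
\[
\|U(z)\|=\|U(z)^\top\|\le\frac3{\cos(\sigma/2)},\qquad z\in\Sigma_\sigma .
\]
\end{lemma}

\begin{proof}
From $v_k^\top v_l=z+t_k$ for $k\le l$ we obtain $u_k^\top u_k=1$ and $u_k^\top v_l=0$ for $k\le l$. Moreover, $u_k^\top e_l=0$ for $k<l$. Thus $u_k^\top u_l=0$ for $k<l$, and $U^\top U=1$.

On $\Sigma_\sigma$ we have $|z+t|\ge\cos(\sigma/2)(|z|+t)$ for $t\ge0$. In absolute value, each entry of $U(z)$ is therefore at most $1/\cos(\sigma/2)$ times the corresponding entry of the real orthogonal matrix $U(|z|)$. The only negative entries of $U(|z|)$ are the $e_k$-components of the $u_k$. They lie in different rows and columns, so that the matrix of the absolute values of the entries of $U(|z|)$ has norm at most $1+2$. This proves the estimate. Finally, each entry has limits at $0$ and $\infty$ with errors $O(|z|^{1/2})$ and $O(|z|^{-1/2})$, respectively, hence belongs to $\mathscr E(\Sigma_\sigma)$.
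\end{proof}

Let $Q_k=\operatorname{diag}(1,\dots,1,0,\dots,0)$ have rank $k$, and put
\[
E_k(z)=U(z)Q_kU(z)^\top=\sum_{j=1}^ku_j(z)u_j(z)^\top,\qquad0\le k\le m+1 .
\]
For a sectorial operator $A$ in a Hilbert space $H$, the operators
\begin{equation}\label{eq:similar}
E_k(A)=U(A)\,Q_k\,U(A)^{-1}
\end{equation}
form a chain in $H^{m+1}$. The point of the construction is that $E_k(A)$ involves $A$ only at the single scale $t_k$.

\begin{proposition}\label{prop:chain}
Let $A$ and $B$ be sectorial in $H$ with $M_\theta(A),M_\theta(B)\le M$.
\begin{itemize}
\item[(a)] $\|E_k(B)-E_k(A)\|_1\le c_\theta(1+2M)^2N$ for all $k$, with $N$ as in \eqref{eq:N}.
\item[(b)] $E_k(B)^*=E_k(B^*)$.
\item[(c)] For $2\le k\le m$, the upper left entry of $E_k(B)-E_{k-1}(B)$ is $\psi(B/t_k)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $k=0$ and $k=m+1$ there is nothing to show. Let $1\le k\le m$. The vectors $u_1,\dots,u_k$ and $v_k/\sqrt{z+t_k}$ form a basis of the span of $e_0,\dots,e_k$, orthonormal for the bilinear form $v^\top w$. Hence
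\[
E_k(z)=\sum_{j=0}^ke_je_j^\top-\frac{v_k(z)v_k(z)^\top}{z+t_k}.
\]
We have $v_k=\sqrt z\,e_0+\sqrt{t_k}\,w_k$ with a real unit vector $w_k\perp e_0$, independent of $z$. This gives
\[
E_k(z)=\sum_{j=1}^ke_je_j^\top+\varphi_0(z/t_k)\,(e_0e_0^\top-w_kw_k^\top)-\varphi_1(z/t_k)\,(e_0w_k^\top+w_ke_0^\top).
\]
The two matrices in parentheses are real and symmetric, with trace norm $2$. So (a) follows from Lemma~\ref{lem:diff}, and (b) from $\varphi_j(B/t)^*=\varphi_j(B^*/t)$. The upper left entry of $E_k(z)$ is $\varphi_0(z/t_k)$, and $t_{k-1}=t_k/2$ for $k\ge2$. This proves (c).
\end{proof}

\section{Bounded $H_\infty$-calculus for singular perturbations}\label{sec:main}

\subsection{Assumptions}
We consider two operators $A$ and $B$ in a Hilbert space $H$, subject to the following conditions.
\begin{itemize}
\item[(P1)] $A$ and $B$ are sectorial, say $M_\theta(A),M_\theta(B)\le M$.
\item[(P2)] $A$ satisfies \eqref{eq:hinfty} for some $\sigma\in(\theta,\pi)$.
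\item[(P3)] The number $N$ in \eqref{eq:N} is finite.
\end{itemize}
Since \eqref{eq:hinfty} is preserved when $\sigma$ increases, (P2) just says that $A$ has a bounded $H_\infty$-calculus. If $B$ is a perturbation of rank $r$, then (P1) and Lemma~\ref{lem:diff} imply (P3) with $N\le2Mr$.

\subsection{Hilbert spaces}

\begin{theorem}\label{thm:main}
If \textup{(P1)--(P3)} hold, then $B$ has a bounded $H_\infty$-calculus on $\Sigma_{\sigma'}$ for every $\sigma'\in(\omega(B),\pi)$. More precisely,
\begin{equation}\label{eq:main}
\kappa(B)\le Ce^{CN}
\end{equation}
with a constant $C$ depending only on $\theta$, $\sigma$, $M$ and $C_0$. In case $A=B^*$, condition \textup{(P2)} can be omitted.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem:mc}(b), only \eqref{eq:main} needs proof. We use the notation of Section~\ref{sec:chainA}. The constants $C_1,C_2$ below depend only on $\theta,\sigma,M,C_0$, and in particular not on $\tau$ or $m$.

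By (P2) and Lemmas~\ref{lem:mc} and \ref{lem:U}, both $U(A)$ and $U(A)^{-1}=U^\top(A)$ have norm at most $C_1$. Consider the chain
\[
F_k=U(A)^{-1}E_k(B)\,U(A)
\]
in $H^{m+1}$. According to \eqref{eq:similar},
\[
F_k-Q_k=U(A)^{-1}\big(E_k(B)-E_k(A)\big)U(A).
\]
As $Q_k$ is self-adjoint, Proposition~\ref{prop:chain}(a) shows that $\|F_k-F_k^*\|_1\le C_2N$. We apply Theorem~\ref{thm:chain} to $(F_k)$ and conjugate back:
\[
\Big\|\sum_{k=1}^{m+1}\varepsilon_k\big(E_k(B)-E_{k-1}(B)\big)\Big\|\le C_1^2(1+C_2N)e^{\pi C_2N},\qquad|\varepsilon_k|\le1 .
\]
Take $\varepsilon_1=\varepsilon_{m+1}=0$. By Proposition~\ref{prop:chain}(c), the upper left entry of the operator on the left is $\sum_{k=2}^m\varepsilon_k\psi(B/(2^k\tau))$. Since $\tau$ and $m$ are arbitrary, \eqref{eq:main} follows.

If $A=B^*$, parts (a) and (b) of Proposition~\ref{prop:chain} allow us to apply Theorem~\ref{thm:chain} directly to the chain $(E_k(B))$.
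\end{proof}

\subsection{Banach spaces}
Let $X$ be a Banach space and $(\gamma_j)$ a sequence of independent standard complex Gaussian variables. A set $\Gamma\subset\mathscr L(X)$ is $\gamma$-bounded, if
\begin{equation}\label{eq:gamma}
\mathbb E\Big\|\sum_j\gamma_jT_jx_j\Big\|^2\le C_\Gamma^2\;\mathbb E\Big\|\sum_j\gamma_jx_j\Big\|^2
\end{equation}
for some $C_\Gamma>0$ and all finite families $T_j\in\Gamma$, $x_j\in X$.

\begin{theorem}\label{thm:banach}
Let $A$ and $B$ be sectorial in $X$, and let $B$ be a finite rank perturbation of $A$. Suppose that, for some $\sigma_0\in(\omega(A),\pi)$ and $\theta'\in(\omega(B),\pi)$, the sets
\begin{equation}\label{eq:sets}
\{f(A)\mid f\in\mathscr E(\Sigma_{\sigma_0}),\ \|f\|_{\sigma_0}\le1\}
\quad\text{and}\quad
\{\lambda R_B(\lambda)\mid\lambda\in\Lambda_{\theta'}\}
\end{equation}
are $\gamma$-bounded. Then $B$ has a bounded $H_\infty$-calculus on $\Sigma_{\sigma'}$ for every $\sigma'\in(\theta',\pi)$.
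\end{theorem}

\begin{proof}
We use the transference method of Kalton, Lorist, Weis \cite{KLW}. The union $\Gamma$ of the sets \eqref{eq:sets} is $\gamma$-bounded. Choose $\max\{\sigma_0,\theta'\}<\theta<\sigma<\pi$ and fix unit vectors $x\in X$, $x^*\in X^*$. No constant below depends on $x$ or $x^*$.

Let $X_0$ and $|\cdot|$ be as in Lemma~\ref{lem:rep}. Let $H$ be the Hilbert space obtained from $(X_0,|\cdot|)$ by factoring out the null space and completing. Each $T$ in the algebra generated by $\Gamma$ induces an operator $\widetilde T\in\mathscr L(H)$. The map $T\mapsto\widetilde T$ is a homomorphism, and $\|\widetilde T\|\le2C_\Gamma$ for $T\in\Gamma$. Moreover, $x$ and $x^*$ induce $\tilde x\in H$ and $\tilde x^*\in H^*$ of norm at most $2$ and $1$, respectively.

For $\lambda\in\Lambda_\theta$ the functions $z\mapsto\lambda/(\lambda-z)$ are uniformly bounded on $\Sigma_{\sigma_0}$. Hence $R_A$ and $R_B$ induce pseudo-resolvents on $H$. In the sense of Remark~\ref{rem:pseudo} they define sectorial operators $\widetilde A$ and $\widetilde B$ with $M_\theta(\widetilde A),M_{\theta'}(\widetilde B)\le M$ for a suitable constant $M$. The rank of the difference of the resolvents does not increase in this process. So $\widetilde A$ and $\widetilde B$ satisfy (P1) and (P3).

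Let us check (P2). The map $\Phi\colon g\mapsto\widetilde{g(A)}$ extends to the closure of $\mathscr E(\Sigma_{\sigma_0})$ in the supremum norm, with $\|\Phi\|\le2C_\Gamma$. For $f\in H_0(\Sigma_\sigma)$, Cauchy's formula
\[
f=\frac1{2\pi i}\int_{\partial\Sigma_\theta}f(\lambda)(\lambda-\cdot\,)^{-1}\,d\lambda
\]
holds as a Bochner integral in this closure. Applying $\Phi$ we find that $\Phi(f)=f(\widetilde A)$. Thus (P2) holds with $C_0=2C_\Gamma$.

Theorem~\ref{thm:main} now bounds $\kappa(\widetilde B)$. By Lemma~\ref{lem:mc}(b), used with $\theta'$ and $\sigma'$, we have $\|f(\widetilde B)\|\le C\|f\|_{\sigma'}$ for $f\in H_0(\Sigma_{\sigma'})$. Since $x^*(R_B(\lambda)x)=\tilde x^*(R_{\widetilde B}(\lambda)\tilde x)$, it follows from \eqref{eq:dunford} that
\[
|x^*(f(B)x)|=|\tilde x^*(f(\widetilde B)\tilde x)|\le2C\|f\|_{\sigma'} .\qedhere
\]
\end{proof}

In $X=L_p$, $1<p<\infty$, condition \eqref{eq:gamma} is the same as $\mathcal R$-boundedness, i.e.,
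\begin{equation}\label{eq:R}
\Big\|\Big(\sum_j|T_jx_j|^2\Big)^{1/2}\Big\|_{L_p}\le C\,\Big\|\Big(\sum_j|x_j|^2\Big)^{1/2}\Big\|_{L_p}.
\end{equation}
One calls $B$ $\mathcal R$-sectorial, if the second set in \eqref{eq:sets} has this property for some $\theta'$.

\begin{corollary}\label{cor:Lp}
Let $A$ have a bounded $H_\infty$-calculus in $L_p$, $1<p<\infty$, and let the sectorial operator $B$ be a finite rank perturbation of $A$. Then $B$ has a bounded $H_\infty$-calculus if and only if it is $\mathcal R$-sectorial. In case $\omega(B)<\pi/2$, it has a bounded $H_\infty$-calculus on some $\Sigma_\sigma$, $\sigma<\pi/2$, if and only if it has maximal regularity on $\mathbb R_+$.
\end{corollary}

\begin{proof}
If an operator in $L_p$ has a bounded $H_\infty$-calculus on $\Sigma_\sigma$, then the corresponding first set in \eqref{eq:sets} is $\mathcal R$-bounded for all $\sigma_0>\sigma$. This is \cite[Theorem 5.3]{KW}; a possible kernel splits off by reflexivity. Applied to $A$, it allows us to use Theorem~\ref{thm:banach}. Applied to $B$, it gives the converse. Finally, by Weis \cite[Theorem 4.2]{We}, maximal regularity is equivalent to $\mathcal R$-sectoriality with some $\theta'<\pi/2$.
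\end{proof}

\section{Optimality of the assumptions}\label{sec:optimal}

In the first two examples we test \eqref{eq:hinfty} with
\[
f_\delta(z)=z^i\,\frac z{(z+\delta)(1+\delta z)},\qquad0<\delta<1 .
\]
These functions belong to $H_0(\Sigma_\sigma)$ for every $\sigma<\pi$. They are bounded there uniformly in $\delta$ and converge locally uniformly to $z^i$ as $\delta\to0$.

\subsection{The trace class}
Some uniformity in $t$ is needed in \eqref{eq:N}: The diagonal operator with eigenvalues $2^k$ on a conditional basis is sectorial and has a trace class resolvent, but no bounded $H_\infty$-calculus, see \cite[Section 9.1]{Ha}. We show that also the norm in \eqref{eq:N} is the right one.

\begin{proposition}
Let $c_1\ge c_2\ge\ldots>0$ and $\sum c_k=\infty$. Then there are a self-adjoint operator $A\ge0$ and a sectorial operator $B$ with $\omega(B)=0$ such that
\[
s_k\big(t(t+B)^{-1}-t(t+A)^{-1}\big)\le6c_k,\qquad t>0,\ k\ge1,
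\]
while $B$ has no bounded $H_\infty$-calculus.
\end{proposition}

\begin{proof}
Let $A_0$ be multiplication by $x$ in $L_2(\mathbb R_+,dx/x)$ and $A=A_0\oplus A_0$. With $a_k=4^{-k}$ put $g_k(x)=\sqrt{a_k}\,x^{a_k}/(1+x)$ and $h_k(x)=g_k(1/x)$. Then
\[
0\le(g_k,g_l)=(h_k,h_l)\le\sqrt{a_ka_l}\,\Big(\frac1{a_k+a_l}+1\Big)\le2\cdot2^{-|k-l|}.
\]
Both Gram matrices thus have norm at most $6$, and $S_0=\sum_kc_k(\cdot,h_k)g_k$ satisfies $s_k(S_0)\le6c_k$. For $\lambda\notin[0,\infty)$ let
\[
S(\lambda)=(1+A_0)R_{A_0}(\lambda)\,S_0\,(1+A_0)R_{A_0}(\lambda).
\]
With respect to $dy/y$, this operator has the kernel
\[
\frac{y\,w(\log(x/y))}{(\lambda-x)(\lambda-y)},\qquad w(s)=\sum_kc_ka_ke^{a_ks}.
\]
The kernel shows that
\[
R(\lambda)=\begin{pmatrix}R_{A_0}(\lambda)&S(\lambda)\\0&R_{A_0}(\lambda)\end{pmatrix}
\]
satisfies the resolvent identity. Being injective with dense range, it is the resolvent of a densely defined operator $B$. By homogeneity, $tS(t\lambda)$ is unitarily equivalent to $S(\lambda)$ for $t>0$. Hence $\omega(B)=0$. Since $S(-1)=S_0$, we also obtain the estimate for the singular values.

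Suppose $B$ had a bounded $H_\infty$-calculus. Between functions of compact support, the upper right entry of $f(B)$ has the kernel $y\,w(\log(x/y))(f(x)-f(y))/(x-y)$. We apply it, for $f=f_\delta$, to $y^{-i}1_{[1,e^L]}(y)$ and take the inner product with $1_{[1,e^L]}$. Both functions have norm $\sqrt L$. Letting $\delta\to0$, we see that
\[
\int_{-L}^Lq(s)\Big(1-\frac{|s|}L\Big)ds,\qquad q(s)=w(s)\,\frac{1-e^{is}}{1-e^s},
\]
is bounded as $L\to\infty$.

Now $w$ is positive and increasing, and $w(s)\le w(0)e^{s/4}$ for $s\ge0$. Therefore $q(s)$ differs from $w(s)(1-e^{is})1_{(-\infty,0)}(s)$ by an integrable function. As $w(s)(1+s/L)$ increases on $[-L,0]$, an integration by parts shows that its integral against $e^{is}$ is at most $2w(0)$ in absolute value. On the other hand,
\[
\int_{-L}^0w(s)\Big(1+\frac sL\Big)ds\longrightarrow\sum_kc_k=\infty .
\]
This is a contradiction.
\end{proof}

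\subsection{Dependence on the rank}

\begin{proposition}
There are a self-adjoint operator $A\ge0$ and perturbations $B_r$ of rank at most $r$, $r\in\mathbb N$, such that $\sup_rM_\theta(B_r)<\infty$ for every $\theta$, while the constant in \eqref{eq:hinfty} for $B_r$ is at least $c_\sigma2^{r/2}$ with $c_\sigma>0$.
\end{proposition}

\begin{proof}
Let $A$ be the Fourier multiplier with symbol $e^s$ in $L_2(\mathbb R)$. Then $A^i$ is the translation by $1$. Put $B_r=b_rAb_r^{-1}$, where
\[
b_r(\xi)=\prod_{j=1}^r\frac{\tanh\pi\xi+i\sqrt2\,4^{-j}}{\tanh\pi\xi+i\,4^{-j}} .
\]
The operator $(1+A)^{-1}-\frac12$ is a multiple of the principal value convolution with $1/\sinh\pi\xi$. We have
\[
\frac{\tanh\pi\xi-\tanh\pi\eta}{\sinh\pi(\xi-\eta)}=\frac1{\cosh\pi\xi\,\cosh\pi\eta}.
\]
Expanding $b_r$ in partial fractions, we conclude that its commutator with $(1+A)^{-1}$ has rank at most $r$. So has the difference of the resolvents.

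Write $T=|\tanh\pi\xi|$. The $j$-th factor of $|b_r(\xi)|^2$ lies in $[1,2]$. It equals $2+O(16^jT^2)$ for $4^{-j}\ge T$ and $1+O(16^{-j}T^{-2})$ for $4^{-j}<T$. Hence $|b_r(\xi)|^2$ is comparable to
\[
\max\big\{1,\min\{|\xi|^{-1/2},2^r\}\big\},
\]
uniformly in $r$. These functions are $A_2$-weights with uniformly bounded constants. By \cite{HMW}, the Hilbert transform is uniformly bounded on $L_2(\mathbb R,|b_r|^2d\xi)$, and then so are all Fourier multipliers with a given bound on supremum and total variation. This applies to $\lambda/(\lambda-e^s)$, $\lambda\in\Lambda_\theta$, and yields the estimate for $M_\theta(B_r)$.

Finally, $f_\delta(B_r)$ converges strongly to $b_rA^ib_r^{-1}$. The norm of this operator is at least $|b_r(0)/b_r(1)|\ge c\,2^{r/2}$.
\end{proof}

\subsection{$\mathcal R$-sectoriality}
That a sectorial operator in $L_p$ need not be $\mathcal R$-sectorial was discovered by Kalton and Lancien \cite{KL}. Like their construction, the example below rests on the fact that $L_p$ contains both $\ell_2$ and $\ell_p$.

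\begin{proposition}
Let $1<p<\infty$, $p\ne2$, and let $A$ be the Dirichlet realization of $-d^2/dx^2$ in $L_p(0,\pi)$. Then $A$ has a perturbation $B$ of rank one with $\omega(B)=0$ which is not $\mathcal R$-sectorial.
\end{proposition}

Note that $A$ has a bounded $H_\infty$-calculus by the Marcinkiewicz multiplier theorem, whereas $B$ has none by Corollary~\ref{cor:Lp}.

\begin{proof}
By duality we may assume that $p<2$. Let $Bu=-u''$ on
\[
\mathscr D(B)=\{u\in W^2_p(0,\pi)\mid u(\pi)=0,\ u(0)=\ell(u)\},
\]
where
\[
\ell(u)=\sum_{n\ge1}2^{-n(1-1/p)}\int_0^\pi u'(x)\cos(2^nx)\,dx .
\]
For $\mu\notin(-\infty,0]$ put $h_\mu(x)=\sinh(\sqrt\mu(\pi-x))/\sinh(\sqrt\mu\,\pi)$, and let $f_n(x)=\sin(2^nx)$. Integration by parts gives
\begin{gather*}
d(\mu):=1-\ell(h_\mu)=1+\sum_{n\ge1}2^{-n(1-1/p)}\frac\mu{\mu+4^n},\\
\ell\big((\mu+A)^{-1}f\big)=\sum_{n\ge1}\frac{2^{n/p}}{\mu+4^n}\int_0^\pi ff_n\,dx .
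\end{gather*}
Let $0<\theta<\pi/2$ and $|\arg\mu|\le\pi-\theta$. The arguments of all $\mu/(\mu+4^n)$ lie between $0$ and $\arg\mu$, so that $|d(\mu)|\ge\sin\theta$. Hence $\mu+B$ is invertible, and
\[
(\mu+B)^{-1}f=(\mu+A)^{-1}f+\frac{\ell((\mu+A)^{-1}f)}{d(\mu)}\,h_\mu .
\]
We have $|\ell((\mu+A)^{-1}f)|\le C_\theta(1+|\mu|)^{\frac1{2p}-1}\|f\|_{L_p}$ and $\|h_\mu\|_{L_p}\le C_\theta(1+|\mu|)^{-\frac1{2p}}$. Thus $B$ is a perturbation of rank one with $\omega(B)=0$.

For $T_n=4^n(4^n+B)^{-1}$ we find that
\[
T_nf_n=\frac12f_n+\frac{\pi\,2^{n/p}}{4\,d(4^n)}\,h_{4^n}.
\]
The numbers $d(4^n)$ are positive and bounded. Consequently, $T_nf_n\ge c\,2^{n/p}$ on the interval $(2^{-n-1},2^{-n})$. These intervals are disjoint. For the families $T_1,\dots,T_m$ and $f_1,\dots,f_m$, the left-hand side of \eqref{eq:R} is therefore at least $c\,m^{1/p}$, while the right-hand side is $O(m^{1/2})$. Since $p<2$, the estimate fails.
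\end{proof}

\section{Similarity to contractions and the square root problem}\label{sec:appl}

In this section $H$ is again a Hilbert space.

\subsection{Almost accretive operators and Ritt operators}
By von Neumann's inequality, m-accretive operators have a bounded $H_\infty$-calculus, see \cite[Section 7.1]{Ha}. For sectorial operators, accretivity may fail in finitely many directions.

\begin{corollary}
Let $B$ be sectorial in $H$ and $\re(Bu,u)\ge0$ on a subspace $\mathscr D_0$ of finite codimension in $\mathscr D(B)$. Then $B$ has a bounded $H_\infty$-calculus. If $\omega(B)<\pi/2$, then $(e^{-tB})_{t\ge0}$ is similar to a contraction semigroup.
\end{corollary}

\begin{proof}
The Cayley transform $T=2(1+B)^{-1}-1$ is contractive on the closure of $(1+B)\mathscr D_0$, which has finite codimension in $H$. Let $P$ be the orthogonal projection onto this space. Then $S=TP$ is a contraction, and $T-S$ has finite rank. If $Sx=-x$, then $\|Px\|\ge\|x\|$, so that $Tx=-x$ and $x=0$. Therefore $A=2(1+S)^{-1}-1$ is an m-accretive operator with $(1+A)^{-1}=(1+S)/2$, and Theorem~\ref{thm:main} applies. By Le Merdy \cite{LM1}, a bounded analytic semigroup whose negative generator has a bounded $H_\infty$-calculus is similar to a contraction semigroup.
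\end{proof}

Recall that $T\in\mathscr L(H)$ is a Ritt operator, if $(z-1)(z-T)^{-1}$ exists and is uniformly bounded for $|z|>1$. In this case $\omega(1-T)<\pi/2$. Such an operator is similar to a contraction if and only if $1-T$ has a bounded $H_\infty$-calculus on some $\Sigma_\sigma$ with $\sigma<\pi/2$, see \cite{LM2}. Theorem~\ref{thm:main}, applied to $A=1-S$ and $B=1-T$, yields:

\begin{corollary}
A Ritt operator $T$ on $H$ which differs from a contraction $S$ by an operator of finite rank is similar to a contraction.
\end{corollary}

\subsection{Kato's square root property}
Let $V_A$ be a Hilbert space, densely and continuously embedded in $H$, and let $A$ be the operator in $H$ associated with a bounded coercive sesquilinear form on $V_A$. The restriction $A^{-1}|_{V_A}\in\mathscr L(V_A)$ is sectorial with angle less than $\pi/2$. It has a bounded $H_\infty$-calculus if and only if $\mathscr D(A^{1/2})=V_A$. This characterization goes back to Arendt; see Chill, Kr\'ol \cite[Theorem 2.1 and Lemma 2.3]{ChK}, who combine it with Kalton's theorem to perturb forms on a fixed space. We can now change the form domain as well.

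\begin{corollary}
Let $A$ and $B$ be associated with bounded coercive forms on $V_A$ and $V_B$, respectively, and let $A^{-1}-B^{-1}$ have finite rank. If $\mathscr D(A^{1/2})=V_A$, then $\mathscr D(B^{1/2})=V_B$.
\end{corollary}

\begin{proof}
Let $\mathscr N=\ker(A^{-1}-B^{-1})$. The space $\mathscr D_0=A^{-1}\mathscr N$ has finite codimension in $\mathscr D(A)$ and in $\mathscr D(B)$, and the two forms agree on it. By coercivity, $\mathscr D_0$ has the same closure $V_0$ in $V_A$ and in $V_B$, with equivalent norms. Since the operator domains are dense in the form domains, $V_0$ has finite codimension in both.

For suitable $j,k$ the identity of $V_0$ therefore extends to an isomorphism $J\colon V_A\oplus\mathbb C^j\to V_B\oplus\mathbb C^k$. The bounded sectorial operators
\[
A^{-1}|_{V_A}\oplus1\qquad\text{and}\qquad J^{-1}\big(B^{-1}|_{V_B}\oplus1\big)J
\]
coincide on $\mathscr N\cap V_0$, a subspace of finite codimension. The first has a bounded $H_\infty$-calculus. By Theorem~\ref{thm:main}, so has the second.
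\end{proof}

\section{Appendix}

The following lemma is a version of the representation theorem of Kalton, Lorist, Weis \cite[Chapter 1]{KLW}. We include a proof of the form in which we use it.

\begin{lemma}\label{lem:rep}
Let $\Gamma\subset\mathscr L(X)$ satisfy \eqref{eq:gamma}, and let $x\in X$ and $x^*\in X^*$ be unit vectors. Denote by $X_0$ the smallest $\Gamma$-invariant linear subspace containing $x$. Then there is a seminorm $|\cdot|$ on $X_0$, induced by a semidefinite inner product, such that
\[
|x|\le2,\qquad|x^*(y)|\le|y|,\qquad|Ty|\le2C_\Gamma|y|,\qquad y\in X_0,\ T\in\Gamma .
\]
\end{lemma}

\begin{proof}
We may assume that $C_\Gamma=1$. For $y\in X_0$ let $[y]$ be the function $\xi\mapsto|\xi(y)|^2$ on $X^*$. Let $V_+$ be the cone of all finite sums of such functions, $V=V_+-V_+$, and let $W$ be the cone of all finite sums of the functions $4[y]-[Ty]$ with $y\in X_0$, $T\in\Gamma$. For $w\in V$ set
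\[
\rho(w)=\inf\{4c-u(x^*)\mid c\ge0,\ u\in V_+,\ c[x]-w-u\in W\}.
\]

The set on the right is not empty. To see this, consider all $y$ with $c[x]-[y]\in V_++W$ for some $c\ge0$. They form a linear space by the parallelogram law. This space contains $x$ and is $\Gamma$-invariant, hence equals $X_0$.

Next we show that $\rho(0)\ge0$. For $u=\sum[y_j]\in V_+$ let $\nu(u)^2=\mathbb E\|\sum\gamma_jy_j\|^2$. This is well defined, since $u$ determines the distribution of the Gaussian sum. We have $\nu(u)\le\nu(u+v)\le\nu(u)+\nu(v)$ and $u(x^*)\le\nu(u)^2$. If $c[x]-u\in W$, then $u+4v=c[x]+v'$ with $v=\sum[y_j]$ and $v'=\sum[T_jy_j]$. By \eqref{eq:gamma},
\[
\max\{\nu(u),2\nu(v)\}\le\nu(u+4v)\le\sqrt c+\nu(v).
\]
So $\nu(v)\le\sqrt c$ and $u(x^*)\le\nu(u)^2\le4c$.

It follows that $\rho$ is a real-valued sublinear functional on $V$. By the Hahn--Banach theorem there is a linear functional $\phi\le\rho$. The definition of $\rho$ gives
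\[
\phi([x])\le4,\qquad\phi(-[y])\le-|x^*(y)|^2,\qquad\phi([Ty]-4[y])\le0 .
\]
We put $|y|^2=\phi([y])$. By polarization, this comes from a hermitian form on $X_0$, and it has the required properties.
\end{proof}

\end{document}
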